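\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\CLQP}{CLQP}
\DeclareMathOperator{\tr}{tr}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\title{Strongly connected loop conditions via star powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of Ol\v s\'ak's theorem that a
  strongly connected digraph of algebraic length one has a loop as soon
  as it is compatible with an operation satisfying a non-trivial
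  identity $t(x_1,\ldots,x_n)=t(y_1,\ldots,y_n)$. In particular, any
  such operation generates a term with $s(r,a,r,e)=s(a,r,e,a)$. The
  algebraic part of the proof is one explicit substitution into a star
  power, used twice. It needs neither pp-constructions nor the
  undirected case of the theorem.
\end{abstract}

\section{Introduction}

How much does a single identity say about the digraphs that an
operation can preserve? For finite digraphs, the study of constraint
satisfaction problems has produced a strong answer. It was found first
for undirected graphs, by Hell and Ne\v set\v ril~\cite{HellNesetril}
and in algebraic form by Bulatov~\cite{Bulatov}, and then extended by
Barto, Kozik and Niven.

\begin{theorem}[loop lemma]
  \cite{BKN}
  A finite weakly connected digraph of algebraic length one, without
  sources and sinks, has a loop whenever it is compatible with a Taylor
  operation.
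\end{theorem}

Applied to free algebras, such results give identities. In this way
Siggers~\cite{Siggers}, and then Kearnes, Markovi\'c and
McKenzie~\cite{KMM}, obtained in every finite Taylor algebra the 6-ary
and the 4-ary \emph{Siggers terms}
$$
s(x,x,y,y,z,z)=s(y,z,z,x,x,y),\qquad s(r,a,r,e)=s(a,r,e,a).
$$
Both are instances of a \emph{loop condition}, which asks for a term
with $t(x_1,\ldots,x_n)=t(y_1,\ldots,y_n)$ for given variables
$x_i,y_i$. The digraph of the condition has the edges $x_i\to y_i$, and
the condition is \emph{non-trivial} if none of them is a loop.

An infinite Taylor algebra may fail all non-trivial loop
conditions~\cite{Kazda}. However, Ol\v s\'ak showed that an algebra
satisfying one of them satisfies many. He treated undirected graphs
in~\cite{LoopConditions} and then proved the following.

\begin{theorem}
  \label{intro-thm}
  \cite{Olsak}
  For a variety $\var V$, these three statements are equivalent.
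  \begin{enumerate}[(i)]
  \item Some non-trivial loop condition holds in $\var V$.
  \item Every loop condition whose digraph is strongly connected and of
    algebraic length one holds in $\var V$.
  \item A digraph compatible with an algebra of $\var V$ has a loop
    whenever one of its strongly connected components has algebraic
    length one.
  \end{enumerate}
\end{theorem}

The proof in~\cite{Olsak}, the only earlier one we know of, starts from
the undirected theorem of~\cite{LoopConditions}. It then passes through
three families of digraphs in seven lemmas, three of which are proved by
pp-constructions. In this paper we prove Theorem~\ref{intro-thm} with
one family of digraphs and three lemmas, of which only the first
involves algebra. We start directly from an arbitrary non-trivial loop
condition, so the undirected theorem comes out as a special case.

Several ingredients come from earlier work. The digraphs of words
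without repetitions are Ol\v s\'ak's $\CLQP(k,0,s)$, and the first step
of our proof is a version of his implication
$\CLQP(k,0,s)\Rightarrow\CLQP(k+1,0,3^s)$. He also keeps an alphabet
bounded by computing in a cyclic group~\cite[Lemma~5]{Olsak}. Star powers
are a standard tool, used for related problems
in~\cite{GJP,LocalLoop}. Our Lemma~\ref{lm-markers} is a known marker
argument, which we prove in the form we need. It is akin to Krieger's
marker lemma~\cite{Krieger}, it is routine in distributed
computing~\cite[Section~4]{Grids}, and variants of it appear
in~\cite[Lemma~6]{Olsak} and~\cite{LocalLoop}.

The simplification has two sources. First, formula~\eqref{eq-psi} below
replaces the iterated pp-constructions, and it works with any satisfied
loop condition in place of an odd cycle. Second, we can therefore feed
it its own output, a loop condition without short directed cycles. This
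makes the separate treatment of symmetric cycles and of pairs of directed
cycles unnecessary.

\subsection{Outline}

Section~\ref{preliminaries} fixes the notation and proves three
elementary facts. In Section~\ref{main-proof} we state the three lemmas,
derive the theorem from them, and then prove them in turn.

\section{Preliminaries}
\label{preliminaries}

We write $[n]=\{1,\ldots,n\}$. Algebras are not assumed to be finite or
idempotent.

\subsection{Digraphs, algebraic length}

A \emph{digraph} $\relstr H=(X,E)$ consists of a set $X$ of nodes and a
set $E\subseteq X^2$ of edges. An edge $e$ leads from its \emph{tail}
$e^-$ to its \emph{head} $e^+$, in symbols $e^-\to e^+$. It is a
\emph{loop} if $e^-=e^+$. A \emph{homomorphism} is a map on nodes that
sends edges to edges. All walks are directed, and closed walks have
positive length. A digraph is \emph{strongly connected} if there is a
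walk from any node to any other.

Consider round trips that may use edges in both directions, and count
forward steps as $+1$ and backward steps as $-1$. A digraph has
\emph{algebraic length one} if the resulting totals have greatest common
divisor one. Such a digraph has an edge, and it has no homomorphism to a
directed cycle of length $n\geq2$.

\begin{proposition}
  \label{long-walks}
  Let $o$ be a node of a strongly connected digraph $\relstr G$ of
  algebraic length one. Then there is $d\geq1$ such that $\relstr G$ has
  closed walks at $o$ of all lengths greater than $d$.
\end{proposition}
\begin{proof}
  The lengths of closed walks at $o$ form a non-empty set closed under
  addition, so this set contains all large multiples of its greatest
  common divisor $n$. Two walks from $o$ to a node $v$ have the same
  length modulo $n$, since both can be closed by the same walk back.
  Sending $v$ to this residue maps $\relstr G$ homomorphically to the
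  directed cycle of length $n$. Hence $n=1$.
\end{proof}

\subsection{Compatible digraphs, star powers}

A digraph $\relstr R=(A,R)$ is \emph{compatible} with an algebra $\alg A$
on $A$ if $R$ is a subuniverse of $\alg A^2$.

Let $t$ be a term whose arguments are indexed by a finite set $E$. We
write its values as $t(a_e:e\in E)$. The \emph{star power} $t^{*s}$ is
the full composition tree of $t$ of depth $s$. Its arguments are indexed
by $E^s$, so its input is a map $f\colon E^s\to A$. Formally, $t^{*0}(f)$
is the only value of $f$, and
$$
t^{*s}(f)=t\bigl(t^{*(s-1)}(f(e,\cdot)):e\in E\bigr).
$$
Like every term, $t^{*s}$ preserves compatible digraphs: if
$f(\tuple e)\to g(\tuple e)$ for all $\tuple e\in E^s$, then
$t^{*s}(f)\to t^{*s}(g)$.

\subsection{Loop conditions}

Let $\relstr H=(X,E)$ be a finite digraph with at least one edge, and
regard its nodes as variables. A variety $\var V$ satisfies the
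\emph{$\relstr H$ loop condition}, or briefly \emph{satisfies
$\relstr H$}, if it has a term $t$ obeying the identity
\begin{equation}
  \label{eq-loop}
  t(e^-:e\in E)=t(e^+:e\in E).
\end{equation}
This agrees with the definition in the introduction, since arguments
carrying the same edge can be identified. As in~\cite{Olsak}, a variety
is \emph{loop-producing} if it satisfies some loopless $\relstr H$. The
next fact is standard, see~\cite{LoopConditions}.

\begin{proposition}
  \label{loop-char}
  A variety $\var V$ satisfies $\relstr H$ if and only if there is a loop
  in every digraph $\relstr R$ that is compatible with an algebra of
  $\var V$ and admits a homomorphism $\relstr H\to\relstr R$.
\end{proposition}
\begin{proof}
  Applying $t$ to the images of the edges of $\relstr H$ gives a loop of
  $\relstr R$. Conversely, let $\alg F$ be the free algebra of $\var V$
  over $X$, and let $R\leq\alg F^2$ be generated by $E$. A term that
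  produces a loop of $R$ from $E$ satisfies~\eqref{eq-loop} on the free
  generators, hence throughout $\var V$.
\end{proof}

The identity~\eqref{eq-loop} can be used at any single level of a star
power.

\begin{proposition}
  \label{switch}
  Let $t$ satisfy~\eqref{eq-loop} in $\alg A$, let $i\in[s]$, and let
  $h\colon E^s\times X\to A$ be a map such that $h(\tuple e,x)$ does not
  depend on $e_i$. Then
  $$
  t^{*s}\bigl(\tuple e\mapsto h(\tuple e,e_i^-)\bigr)=
  t^{*s}\bigl(\tuple e\mapsto h(\tuple e,e_i^+)\bigr).
  $$
\end{proposition}
\begin{proof}
  Fix $e_1,\ldots,e_{i-1}$. For $x\in X$, let $z(x)$ be the result of
  applying $t^{*(s-i)}$ to $h(\tuple e,x)$, viewed as a function of
  $e_{i+1},\ldots,e_s$. On the two sides, the subterms addressed by
  $e_1,\ldots,e_{i-1}$ have the values $t(z(e^-):e\in E)$ and
  $t(z(e^+):e\in E)$, which agree by~\eqref{eq-loop}. Each side is
  obtained by applying $t^{*(i-1)}$ to these values.
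\end{proof}

\section{The proof of Ol\v s\'ak's theorem}
\label{main-proof}

We prove the theorem in a form that covers finite and infinite digraphs
at once.

\begin{theorem}
  \label{main-thm}
  Let $\var V$ be a loop-producing variety and $\relstr G$ a strongly
  connected digraph of algebraic length one. Then $\var V$ satisfies a
  finite digraph that has a homomorphism to $\relstr G$. If $\relstr G$
  is finite, then $\var V$ satisfies $\relstr G$ itself.
\end{theorem}

This gives (i)$\Rightarrow$(ii) of Theorem~\ref{intro-thm} and, by
Proposition~\ref{loop-char}, also (i)$\Rightarrow$(iii). Conversely, the
undirected triangle and its homomorphic images are strongly connected and
have closed walks of lengths $2$ and $3$. So (ii) implies the triangle
loop condition, and by Proposition~\ref{loop-char} so does (iii).

\begin{corollary}
  A variety has a 4-ary Siggers term if and only if it has a 6-ary one,
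  if and only if it is loop-producing.
\end{corollary}
\begin{proof}
  The digraphs of both identities are loopless and strongly connected,
  and have closed walks of lengths $2$ and $3$.
\end{proof}

\subsection{Digraph definitions}

We need one family of digraphs and one kind of coloring.

\begin{definition}
  A word is \emph{$d$-separated} if any two distinct positions at distance
  at most $d$ carry different letters. For $k,d,q\geq1$, the nodes of the
  digraph $\SW(k,d,q)$ (separated words) are the $d$-separated words of
  length $k$ over $[q]$. Each $d$-separated word of length $k+1$ over
  $[q]$ gives an edge from its prefix of length $k$ to its suffix of
  length $k$.
\end{definition}

Thus the nodes and edges of $\SW(k,k,q)$ are given by words without
repeated letters, and $\SW(1,1,q)$ is the clique on $q$ nodes.

\begin{definition}
  Let $\relstr H=(X,E)$ be a digraph. A \emph{$j$-move} changes a tuple
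  $\tuple x\in X^s$ by choosing $j$ distinct coordinates $i$ and
  replacing each of these $x_i$ by the head of an edge with tail $x_i$.
  A map $c\colon X^s\to[q]$ is a \emph{$d$-separating coloring} if every
  $j$-move with $1\leq j\leq d$ changes the value of $c$.
\end{definition}

\subsection{Proof outline}

The first lemma lengthens the words, the second bounds the alphabet, and
the third maps long words to $\relstr G$. The parameters $k,d,s,q$ are
positive integers.

\begin{lemma}
  \label{lm-star}
  Suppose that a variety $\var V$ satisfies $\relstr H=(X,E)$ and
  $\SW(k,k,s)$. If there is a $d$-separating coloring
  $c\colon X^s\to[q]$, then $\var V$ satisfies $\SW(k+1,d,q)$.
\end{lemma}

\begin{lemma}
  \label{lm-count}
  Let $\relstr H=(X,E)$ be a finite digraph with no closed walk of length
  at most $d$, and let $q=(d+1)^{|X|}$. Then for every $s$ there is a
  $d$-separating coloring $X^s\to[q]$.
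\end{lemma}

\begin{lemma}
  \label{lm-markers}
  Suppose that a digraph $\relstr G$ has closed walks of all lengths
  greater than $d$ at a node $o$. Then for every $q$ there are $k\geq2$
  and a homomorphism $\SW(k,d,q)\to\relstr G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
  \emph{Step 1: for every $k$ there is $s_k$ such that $\var V$ satisfies
  $\SW(k,k,s_k)$.}
  Let $\var V$ satisfy a loopless digraph $\relstr H_0$ on $[n]$. It is a
  subdigraph of the clique $\SW(1,1,n)$, so $s_1=n$ works by
  Proposition~\ref{loop-char}. As $\relstr H_0$ has no loops, any
  bijection $[n]^s\to[n^s]$ is a $(k+1)$-separating coloring. Hence
  Lemma~\ref{lm-star} lets us take $s_{k+1}=n^{s_k}$.

  \emph{Step 2: for every $d$ there is $q$ such that $\var V$ satisfies
  $\SW(k,d,q)$ for all $k\geq2$.}
  By Step~1, $\var V$ satisfies $\relstr H=\SW(d,d,s_d)$. This digraph has
  no closed walk of length at most $d$. Indeed, in a walk
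  $u_0\to\cdots\to u_j$ with $1\leq j\leq d$, the last letter of $u_0$
  still occurs in $u_{j-1}$, whereas the last letter of $u_j$ does not.
  So Lemma~\ref{lm-count} provides $d$-separating colorings for
  $\relstr H$ with one $q$ for all $s$. Now apply Lemma~\ref{lm-star} to
  $\relstr H$ and $\SW(k-1,k-1,s_{k-1})$.

  \emph{Step 3.}
  Take $d$ from Proposition~\ref{long-walks}, then $q$ from Step~2, and
  then $k$ from Lemma~\ref{lm-markers}. The variety $\var V$ satisfies
  $\SW(k,d,q)$, and this digraph maps to $\relstr G$. If $\relstr G$ is
  finite, then $\var V$ satisfies $\relstr G$ by
  Proposition~\ref{loop-char}.
\end{proof}

\subsection{Proof of Lemma~\ref{lm-star}}

For $\tuple e\in E^s$ and $I\subseteq[s]$, let $\tuple e^I\in X^s$ be the
tuple whose $i$-th coordinate is $e_i^+$ for $i\in I$ and $e_i^-$
otherwise. Define the \emph{trace} of a word $i_1\ldots i_m$ over $[s]$
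without repeated letters to be the word
$$
\tr(\tuple e,i_1\ldots i_m)=
c(\tuple e^{\emptyset})\;c(\tuple e^{\{i_1\}})\;
c(\tuple e^{\{i_1,i_2\}})\;\ldots\;c(\tuple e^{\{i_1,\ldots,i_m\}})
$$
of length $m+1$. Two tuples that are $j$ places apart in this list differ
by a $j$-move, so the trace is $d$-separated. Thus traces of nodes and
edges of $\SW(k,k,s)$ are nodes and edges of $\SW(k+1,d,q)$,
respectively.

Let $\relstr R$ be compatible with an algebra of $\var V$, and let
$\phi\colon\SW(k+1,d,q)\to\relstr R$ be a homomorphism. By
Proposition~\ref{loop-char} we have to find a loop in $\relstr R$, and
for this it is enough to find a homomorphism
$\psi\colon\SW(k,k,s)\to\relstr R$. Take a term $t$ for the $\relstr H$
loop condition and put
\begin{equation}
  \label{eq-psi}
  \psi(w)=t^{*s}\bigl(\tuple e\mapsto\phi(\tr(\tuple e,w))\bigr).
\end{equation}

Consider an edge $w\to w'$ of $\SW(k,k,s)$. It is given by a word $iw'$
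without repeated letters that has $w$ as a prefix. For $x\in X$, form the
word $u(\tuple e,x)$ in the same way as $\tr(\tuple e,w')$, but put $x$
in the $i$-th coordinate of all $k+1$ tuples before applying $c$. This
word does not depend on $e_i$. Since $i$ does not occur in $w'$, it is
$d$-separated, and $u(\tuple e,e_i^-)=\tr(\tuple e,w')$.

The word $\tr(\tuple e,iw')$ has prefix $\tr(\tuple e,w)$ and suffix
$u(\tuple e,e_i^+)$. Hence $\tr(\tuple e,w)\to u(\tuple e,e_i^+)$ for
every $\tuple e$. Compatibility and Proposition~\ref{switch} now give
$$
\psi(w)\to
t^{*s}\bigl(\tuple e\mapsto\phi(u(\tuple e,e_i^+))\bigr)=
t^{*s}\bigl(\tuple e\mapsto\phi(u(\tuple e,e_i^-))\bigr)=\psi(w'),
$$
so $\psi$ is a homomorphism. \qed

\subsection{Proof of Lemma~\ref{lm-count}}

Color a tuple by recording, modulo $d+1$, how many times each node of
$\relstr H$ occurs in it. This uses at most $q$ colors. A $j$-move with
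$1\leq j\leq d$ uses a non-empty set of at most $d$ edges. This set
contains no directed cycle, so some node $v$ is the head of one of its
edges and the tail of none. The move raises the number of occurrences of
$v$ by at least $1$ and at most $d$, and therefore changes the color.
\qed

\subsection{Proof of Lemma~\ref{lm-markers}}

Given a $d$-separated word $u$ over $[q]$, we mark some of its positions
in rounds $j=1,\ldots,q$. In round $j$ we mark each position that carries
the letter $j$ and has no mark from an earlier round within distance $d$.
The marking has three properties.
\begin{enumerate}[(a)]
\item Distinct marks are more than $d$ apart. For marks of the same round
  this holds because $u$ is $d$-separated.
\item Every position is within distance $d$ of a mark.
\item Whether a position with letter $j$ is marked depends only on the
  part of $u$ within distance $(j-1)d$ of it. This follows by induction
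  on $j$, as the rule consults only positions within distance $d$ that
  carry smaller letters.
\end{enumerate}

For each $\ell>d$ fix a closed walk
$o=\gamma_\ell(0)\to\gamma_\ell(1)\to\cdots\to\gamma_\ell(\ell)=o$. We
use these walks to fill the gaps between marks. Let $r=(q+1)d+1$, and let
$p$ be a position of $u$ with at least $r$ positions on each side. By~(b)
applied to $p-d$ and $p+d+1$, the last mark $a\leq p$ and the first mark
$b>p$ exist and lie within distance $2d+1$ of $p$. By~(a) we may define
$$
g(u,p)=\gamma_{b-a}(p-a).
$$
By~(c), this node depends only on the part of $u$ within distance
$(2d+1)+(q-1)d=r$ of $p$. Moreover, $g(u,p)\to g(u,p+1)$ whenever both
are defined: either $p+1<b$ and the marks $a,b$ stay the same, or
$p+1=b$ and $g(u,p+1)=o=\gamma_{b-a}(b-a)$.

Put $k=2r+1$ and map each node $w$ of $\SW(k,d,q)$ to $g(w,r+1)$, the
value at its middle position. If an edge is given by a word $u$ of length
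$k+1$, then its tail and head are mapped to $g(u,r+1)$ and $g(u,r+2)$.
These form an edge of $\relstr G$, so the map is a homomorphism. \qed

\end{document}
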